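\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Sq}{\mathrm{Sq}^1}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}

\title[Configurations on projective spaces at the prime 2]{Configuration spaces on real projective spaces at the prime 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez, Guzm\'an-S\'aenz and Xicot\'encatl found the cohomology ring of the ordered configuration space $\Conf(\RP^n,k)$ with coefficients in which $2$ is invertible. We study the prime $2$, where the ring was known for $k\le2$. We determine the mod $2$ and integral cohomology rings completely for $k=3$. For every $k$ we determine them through degree $2n-4$ if $n$ is odd, and through degree $2n-3$ if $n$ is even. For $k\ge4$ this is exactly the range in which degree one classes generate the mod $2$ cohomology. We also find the mod $2$ Betti numbers for $k=4$. Finally, for odd $n\ge3$ we prove that the top integral cohomology group has exponent exactly $2^{1+\lfloor\log_2(k-1)\rfloor}$. Thus ordered configurations on a fixed projective space carry torsion of arbitrarily high order.
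\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and motivation}

This paper concerns the $2$-primary cohomology of the spaces
\[
\Conf(\RP^n,k)=\{(L_1,\dots,L_k)\in(\RP^n)^k\mid L_i\ne L_j\text{ for }i\ne j\}.
\]
We begin with the earlier work on which it builds.

Gonz\'alez, Guzm\'an-S\'aenz and Xicot\'encatl \cite{GGX} give a presentation of $H^*(\Conf(\RP^n,k);R)$ for all $n$ and $k$ when $1/2\in R$. They obtain it as a ring of invariants for a $2^k$-fold covering, and deduce that there is no odd torsion. Inverting $2$ is essential to this method, and it erases the classes coming from the fundamental group together with all the torsion.

Much less is known at the prime $2$. For two points, Dom\'inguez, Gonz\'alez and Landweber \cite{DGL} computed the integral ring and showed that all its torsion has order $2$. Additive results on three-point configuration spaces go back to Brown and White \cite{BW}. For complex projective varieties there is the rational model of K\v r\'i\v z and Totaro \cite{Kriz,Totaro}, which Ashraf and Berceanu \cite{AB} used to treat three points in $\mathbb{C}\mathrm{P}^n$. Cirici and Horel \cite{CH} have recently obtained tame $\ell$-adic versions of that model. Their method relies on weights for algebraic varieties and does not cover $\RP^n$ at $2$.

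We remove the hypothesis $1/2\in R$ for three points in all degrees, and for any number of points in a range of degrees. We also show that the torsion behaves very differently from the two-point case: elements of order $4$ appear for $k=3$, and the exponent is unbounded as $k$ grows. We do not obtain the whole ring for all $k$. Remark~\ref{open} states what is left open.

\section{Main results and their contextualization}

Throughout, $n\ge2$, $X=\RP^n$, $C_k=\Conf(X,k)$ and $H_k=H^*(C_k;\F)$. Let $x_i\in H^1_k$ be the first Stiefel--Whitney class of the line bundle $L_i$. Write $h_m$ for the complete symmetric polynomial of degree $m$, and put
\[
P_k=\F[x_1,\dots,x_k],\qquad \Delta_{ij}=h_n(x_i,x_j),\qquad Q_k=P_k/I_k,
\]
where $I_k$ is generated by the $x_i^{n+1}$ and the $\Delta_{ij}$ with $i<j$. Since $\Delta_{ij}$ is the class of a diagonal, there is a ring map $Q_k\to H_k$. It commutes with the derivation $\Sq$ determined by $\Sq x_i=x_i^2$. We write $\rho$ for reduction mod $2$ and $\beta$ for the integral Bockstein. Set
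\[
(N,D)=\begin{cases}(n+1,\ 2n-4),&n\text{ odd},\\ (n,\ 2n-3),&n\text{ even}.\end{cases}
\]

\begin{thm}\label{range}
Let $k\ge1$.
\begin{enumerate}
\item The map $Q_k\to H_k$ is injective in degrees $\le D+n$ and bijective in degrees $\le D$. If $k\ge4$, it is not surjective in degree $D+1$.
\item In degrees $\le D$, $\rho$ maps the torsion subgroup of $H^*(C_k;\Z)$ isomorphically onto $\Sq Q_k$. For even $n$, a complement to the torsion in these degrees is spanned by $1$. For odd $n$, there is a complement with a basis whose reductions are $1$, the classes $h_{n-1}(x_1,x_i,x_j)$ for $1<i<j\le k$, and (if $n>3$) $x_1^n$.
\end{enumerate}
\end{thm}

In this range a product of integral classes of positive degree is torsion, and so it can be computed in $Q_k$. Thus Theorem~\ref{range} gives the integral ring through degree $D$.

For three points we have the whole ring. Put $\kappa=h_{n-1}(x_1,x_2,x_3)$.

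\begin{thm}\label{three}
There is a class $\omega$ of degree $3n-1-N$, with $\Sq\omega=(n+1)x_1\omega$, such that
\[
H_3\cong Q_3[\omega]\big/\big((x_1+x_2)\omega,\ (x_1+x_3)\omega,\ x_1^N\omega,\ \omega^2\big).
\]
A basis consists of the monomials $x_1^ax_2^bx_3^c$ with $a\le n$, $b\le n-1$, $c\le n-2$, and the classes $x_1^a\kappa$ and $x_1^a\omega$ with $a<N$.
\end{thm}

\begin{thm}\label{threeZ}
Let $B=\beta(H_3)\subset H^*(C_3;\Z)$.
\begin{enumerate}
\item For even $n$, $H^*(C_3;\Z)=\Z\oplus\Z w\oplus B$, where $\rho(w)=x_1^nx_2^{n-1}$ and $w^2=0$.
\item For odd $n$, there are classes $\iota,z,u$ with reductions $x_1^n,\kappa,\omega$ such that $1,\iota,z,\iota z$ form a basis modulo torsion. The torsion is generated by $B$ and the classes $u$ and $\iota u$, both of order $4$. With $\varepsilon=(n+1)/2$,
\[
\iota^2=u^2=0,\qquad z^2=2u+\varepsilon\beta(x_1^{n-2}\kappa),\qquad zu=\varepsilon\beta(x_1^{n-2}\omega).
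\]
Moreover $2u=\beta(a)$ for every $a\in H_3^{2n-3}$ with $\Sq a=0$ and $\beta(a)\ne0$.
\end{enumerate}
In both cases $\ker\beta$ is spanned by $\Sq H_3$ and the reductions of the additive generators just named. Products with $B$ are given by $v\cdot\beta(a)=\beta(\rho(v)a)$.
\end{thm}

Write $[m]=1+s+\dots+s^{m-1}$. By Theorem~\ref{three}, the Poincar\'e polynomial of $H_3$ is
\[
p_3=[n+1][n][n-1]+s^{n-1}[N](1+s^{2n-N}).
\]

\begin{thm}\label{four}
The Poincar\'e polynomial of $H_4$ is
\[
p_3\cdot([n+1]-3s^n)+(s^{n-1}+s^n)K,
\]
where $K=s^{2n-1-N}(1+2s)[n-1][N]+2s^{n-1}[N](1+s^{2n-N})$. For even $n\ge6$, $H^*(C_4;\Z)$ contains an element of order $4$.
\end{thm}

Our last result holds for all $k$. Let $\Z^{\mathrm{or}}$ denote the orientation local system. It is trivial on the spaces below when $n$ is odd.

\begin{thm}\label{top}
For $k\ge1$, the top group $H^{k(n-1)}(\Conf(\RP^n-\star,k);\Z^{\mathrm{or}})$ is finite of exponent exactly $2^{1+\lfloor\log_2k\rfloor}$. For odd $n$ and $k\ge2$, the top integral cohomology group of $C_k$ lies in degree $kn-k+1$, and it is finite of exponent exactly
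\[
2^{1+\lfloor\log_2(k-1)\rfloor}.
\]
In particular, it contains an element of order $2^r$ $(r\ge1)$ if and only if $k>2^{r-1}$.
\end{thm}

The group in Theorem~\ref{top} is given by generators and relations in Section~\ref{punctured}. Looijenga and Stavrou \cite{LS} showed that groups of this kind depend only on a fundamental group and can be described from a presentation of it. The description we use is an instance of this, and our contribution is the exponent.

\begin{rem}\label{open}
The ring $Q_k$ is the bottom row of the mod $2$ Cohen--Taylor spectral sequence \cite{CT,Totaro} after its first differential. We do not know whether that spectral sequence always collapses at this stage, and for $k\ge4$ we have not determined the ring above degree $D$. For odd $n$ and $k\ge2$, the exponent of the whole torsion subgroup of $H^*(C_k;\Z)$ lies between $k$ and $2^k$. The lower bound is Theorem~\ref{top}. The upper bound follows by transfer, because the covering used in \cite{GGX} has torsion-free cohomology. The exact value remains open, as does the boundedness of untwisted torsion for even $n$.
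\end{rem}

\section{Proof methodology}

We use three decompositions in place of the covering of \cite{GGX}.

First, $C_{k+1}$ is the complement of $k$ disjoint submanifolds in $C_k\times X$. The resulting Gysin sequence is governed by a Vandermonde matrix. In Section~\ref{low} we show that this matrix is injective in a range independent of $k$, by counting the variables that can occur in a monomial. In Section~\ref{secfour} we compute its whole kernel for $k=3$.

Second, in Section~\ref{secthree} we separate collinear triples from independent ones. Berceanu and Parveen \cite{BP} used this stratification by the dimension of the span in the complex case. The extra class $\omega$ is supported on the collinear locus, and this settles the multiplicative extensions.

Third, in Section~\ref{punctured} we use Fox--Neuwirth cells \cite{FN} to identify the top group with part of a quotient of the shuffle algebra. There the antipode identity shows that the exponent at most doubles when the number of points doubles.

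We need the following facts from \cite[Section~2]{GGX}, for $k\ge2$.
\begin{itemize}
\item $H^*(C_k;\Z)$ has no odd torsion.
\item For odd $n$, the rational Poincar\'e polynomial of $C_k$ is \mbox{$(1+s^n)\prod_{j=1}^{k-2}(1+js^{n-1})$}.
\item For even $n$, the rational cohomology is the tensor product of an exterior algebra on one class of degree $2n-1$ and an algebra generated in degree $2n-2$. The second factor is $\mathbb{Q}$ when $k\le3$.
\end{itemize}

We also use standard facts about Bocksteins. The image of $\beta$ consists of the classes killed by $2$, its kernel is the image of $\rho$, and $\rho\beta=\Sq$. Also $v\beta(a)=\beta(\rho(v)a)$ for every integral class $v$. The homology of $\Sq$ has one basis element for each summand $\Z$ of the integral cohomology, and two for each summand $\Z/2^r$ with $r\ge2$.

\section{The cohomology of $\Conf(\RP^n,k)$ in low degrees}\label{low}

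The space $C_{k+1}$ is obtained from $C_k\times X$ by deleting the graphs of the $k$ projections $C_k\to X$. The $i$-th graph has mod $2$ dual class $\Delta_{i,k+1}$. Hence there is an exact sequence
\begin{equation}\label{gysin}
(H_k^{d-n})^k\xrightarrow{W}H^d(C_k\times X;\F)\to H^d_{k+1}\to(H_k^{d+1-n})^k\xrightarrow{W}\cdots,
\end{equation}
where
\[
W(f_1,\dots,f_k)=\sum_if_i\Delta_{i,k+1}=\sum_{m=0}^nF_m\,x_{k+1}^{n-m},\qquad F_m=\sum_if_ix_i^m.
\]
There is also an integral version, compatible with $\rho$. Its $i$-th summand has coefficients in the local system $\Z_i$ determined by $(n+1)x_i$.

We first record some identities in $P_3$. Let $h_m=h_m(x_1,x_2,x_3)$ and $e_1=x_1+x_2+x_3$, and let $r=2n+1-N$ be the odd one of $n$ and $n+1$. Put
\[
V=(x_1+x_2)(x_1+x_3)(x_2+x_3),\qquad g=h_r+e_1h_{r-1}.
\]

\begin{lem}\label{identities}
In $Q_3$ we have $x_1\kappa=x_2\kappa=x_3\kappa$, $x_1^N\kappa=0$ and $g=0$. In $P_3$ we have $g=Vq$ for a nonzero polynomial $q$.
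\end{lem}

\begin{proof}
The identity $(x_1+x_2)\kappa=\Delta_{13}+\Delta_{23}$ and its permutations give the first assertion. It follows that $0=\Delta_{12}\kappa=(n+1)x_1^n\kappa$, which together with $x_1^{n+1}=0$ gives the second. Next,
\begin{equation}\label{recur}
h_n=\Delta_{12}+x_3\kappa,\qquad h_{n+1}=x_1^{n+1}+x_2\Delta_{12}+x_3h_n.
\end{equation}
So in $Q_3$ we have $h_n=x_3\kappa$, $h_{n+1}=x_3^2\kappa$ and $e_1\kappa=x_3\kappa$, whence $g=0$.

On setting $x_2=x_3=t$, the polynomial $g$ becomes the coefficient of $T^r$ in $(1+t^2T^2)^{-1}$. This is zero because $r$ is odd. By symmetry $V$ divides $g$. Finally $g\ne0$, since it contains the monomial $x_1^{r-1}x_2$.
\end{proof}

The next lemma is the key step. Note that its hypothesis does not involve $k$.

\begin{lem}\label{inject}
Let $f_1,\dots,f_k\in P_k$ be homogeneous of degree $p$, where either $p\le n-3$, or $p=n-2$ and $n$ is even. If $F_0,\dots,F_n\in I_k$, then all the $f_i$ vanish.
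\end{lem}

\begin{proof}
If $n=2$, the $f_i$ are constants and $F_1$ has degree less than $n$. So $F_1=0$ and we are done. Assume $n\ge3$.

We evaluate polynomials over an algebraic closure of $\F$. The \emph{support} of a monomial is the set of variables occurring in it. By setting variables equal to zero we see the following.
\begin{itemize}
\item[$(*)$] A polynomial vanishing at all points with at most $m$ distinct coordinates has no monomial with support of size less than $m$.
\end{itemize}

We prove $F_m=0$ by induction on $m\le n$. This is clear if $p+m<n$, since $I_k$ is zero below degree $n$. Suppose $p+m=n+e$ with $e\ge0$. If a point $a$ has at most $m$ distinct coordinates, they are all roots of one monic polynomial of degree $m$. Then $F_m(a)$ is a linear combination of $F_0(a),\dots,F_{m-1}(a)$, and so it is zero. On the other hand, every monomial in an element of $I_k$ of degree $n+e$ has support of size at most $e+2$. If $p\le n-3$, then $m\ge e+3$, and $(*)$ gives $F_m=0$.

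If $p=n-2$ and $n\ge4$ is even, then $m=e+2$. By $(*)$, all monomials of $F_m$ have support of size exactly $e+2$. Fix a set $T$ of that many variables and set the others equal to zero. Since $F_m\in I_k$, the result has the form
\[
\sum_{\{i,j\}\subset T}c_{ij}\,(\Delta_{ij}+x_i^n+x_j^n)\prod_{l\in T-\{i,j\}}x_l .
\]
It vanishes on putting $x_i=x_j=x$, because at most $e+2$ distinct coordinates then remain. Let $\mu=\prod_{l\in T-\{i,j\}}x_l$. The coefficient of $x^{n-1}x_l\mu$ gives $c_{il}+c_{jl}=0$ for each $l\in T-\{i,j\}$. The coefficient of $x^n\mu$ then gives $(n-1)c_{ij}=0$. As $n$ is even, $c_{ij}=0$. So again $F_m=0$.

Now fix $i$ and a set $T\ni i$ of at most $p+1$ indices. Let $a$ have distinct nonzero coordinates in $T$ and zero coordinates elsewhere. Some polynomial of degree at most $p+1\le n$ takes the value $1$ at $a_i$ and $0$ at the other coordinates of $a$. Thus $f_i(a)$ is a combination of the $F_m(a)$, and it vanishes. Hence $f_i$ has no monomial supported in $T$. Every monomial of degree $p$ is supported in some such $T$, so $f_i=0$.
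\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}(1)]
We use induction on $k$, the case $k=1$ being clear. Let $p\le D+1-n$, which is the range of Lemma~\ref{inject}. Then $H_k^p=P_k^p$, and $Q_k\to H_k$ is injective in the degrees $p,\dots,p+n$. So the lemma shows that $W$ is injective on $(H_k^p)^k$. By \eqref{gysin}, $H^d(C_k\times X;\F)\to H^d_{k+1}$ is onto for $d\le D$. This proves surjectivity.

For $d\le D+n$, the ring $Q_k[x_{k+1}]/(x_{k+1}^{n+1})$ injects into $H^*(C_k\times X;\F)$ in degree $d$. The image of $W$ in that degree consists of the sums $\sum f_i\Delta_{i,k+1}$ with $f_i\in Q_k$, because $d-n\le D$. This proves injectivity.

For $k\ge3$ consider
\[
f=q\cdot(x_2+x_3,\ x_1+x_3,\ x_1+x_2,\ 0,\dots,0).
\]
It has degree $r-2=D+2-n<n$, so it is nonzero in $(H_k)^k$. We have $F_0=F_1=0$ and $F_2=g\in I_k$. Since $x_1,x_2,x_3$ are the roots of a monic cubic over $P_3$, all the $F_m$ lie in $I_k$. Hence $f$ is the image in \eqref{gysin} of a class in $H_{k+1}^{D+1}$. That class is not a polynomial in the $x_i$, since polynomials come from $C_k\times X$.
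\end{proof}

\begin{proof}[Proof of the torsion assertion in Theorem~\ref{range}(2)]
For odd $n$, let $\iota_i$ be the pullback of a generator of $H^n(X;\Z)$ under the $i$-th projection. We prove by induction on $k$ that, for $0<d\le D$, the group $H^d(C_k;\Z)$ is killed by $2$, with two exceptions when $n$ is odd:
\begin{itemize}
\item for $d=n-1$, its torsion is killed by $2$;
\item for $d=n$, it is generated by $\iota_1$ and classes killed by $2$.
\end{itemize}

The complement of $C_k$ in $X^k$ has codimension $n$, so $H^p(C_k;\Z_i)=H^p(X^k;\Z_i)$ for $p\le n-2$. Unless $p=0$ and $n$ is odd, this group is killed by $2$, and therefore embeds in $H_k^p$. So the integral version of $W$ is injective for $p\le D+1-n$, except that it has a free kernel when $p=0$ and $n$ is odd. Thus for $d\le D$ the map
\[
H^d(C_k\times X;\Z)\to H^d(C_{k+1};\Z)
\]
is onto, except when $n$ is odd and $d=n-1$. In that case it is injective with free cokernel.

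By the K\"unneth theorem, its source is the sum of $H^d(C_k;\Z)$, a group killed by $2$, and, for odd $n$, the group $H^{d-n}(C_k;\Z)\iota_{k+1}$. The last group is killed by $2$ unless $d=n$. When $d=n$, the class of the first graph maps to zero. That class is $\pm\iota_1\pm\iota_{k+1}$ plus a class killed by $2$, so $\iota_{k+1}$ can be eliminated. This completes the induction.

For odd $n$ the group $H^n(C_k;\Z)$ has rank one, so $\iota_1$ has infinite order. Hence all torsion in degrees $\le D$ has order $2$. It therefore equals the image of $\beta$, and $\rho$ embeds it as $\Sq Q_k$.
\end{proof}

The ranks in Theorem~\ref{range}(2) come from \cite{GGX}. The free generators of degree $n-1$ are identified at the end of the next section.

\section{The cohomology of $\Conf(\RP^n,3)$}\label{secthree}

Let $\Fl_k\subset C_k$ be the flag manifold of $k$ mutually orthogonal lines. It is an iterated projective bundle. The projective bundle theorem and \eqref{recur} give $H^*(\Fl_3;\F)=P_3/J$, where
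\[
J=(x_1^{n+1},\Delta_{12},\kappa)=(h_{n-1},h_n,h_{n+1}).
\]
The monomials $x_1^ax_2^bx_3^c$ in Theorem~\ref{three} form a basis of this ring.

Let $j\colon Z\hookrightarrow C_3$ be the locus of triples spanning a plane. Its complement deformation retracts onto $\Fl_3$. The locus $Z$ is the transverse zero set of the natural section of $\Hom(L_3,\R^{n+1}/(L_1+L_2))$. So it has codimension $n-1$, and its dual class is the top Stiefel--Whitney class of this bundle, namely $j_!(1)=\kappa$.

On $Z$ the line $L_3$ is the graph of an isomorphism $L_1\to L_2$. Thus $Z$ is the space of pairs $(L_1,\phi)$, where $\phi\colon L_1\to\R^{n+1}$ is linear with image not contained in $L_1$. It deformation retracts onto the unit sphere bundle $\pi\colon S\to X$ of $TX=\Hom(L_1,L_1^\perp)$. All three classes $x_i$ restrict to $t=\pi^*x_1$. The normal bundle of $Z$ restricts to the vertical tangent bundle $\nu$ of $S$, and $w_1(\nu)=(n+1)t$.

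\begin{lem}\label{sphere}
$H^*(S;\F)$ is a free $\F[t]/(t^N)$-module on $1$ and a class $y$ of degree $2n-N$ with $\Sq y=0$. For odd $n$, the class $y$ lifts to an integral class $\tilde y$ such that $H^*(S;\Z)$ is free over $H^*(X;\Z)$ on $1$ and $\tilde y$, and
\[
\tilde y^2=c\,\tilde y,\qquad e(\nu)=2\tilde y+c,\qquad\text{where }c=\varepsilon\beta(t^{n-2}).
\]
\end{lem}

\begin{proof}
The module structure follows from the Gysin sequence of $\pi$, since $w_n(TX)=(n+1)x_1^n$.

For even $n$, the coboundary of $y$ in the Thom space of $TX$ is $x_1U$, where $U$ is the Thom class. We have $\Sq(x_1U)=x_1^2U+x_1\cdot x_1U=0$. The coboundary is injective in degree $n+1$, so $\Sq y=0$.

For odd $n$, choose a unit vector field $\sigma$, and write $TX=\R\oplus\xi$ with $\xi$ oriented. Let $\tilde y$ be the class dual to $\sigma(X)\subset S$. It restricts to a generator on each fiber, so Leray--Hirsch applies. The normal bundle of $\sigma(X)$ is $\sigma^*\nu=\xi$. Hence $\sigma^*\tilde y=e(\xi)$ and $\tilde y^2=\tilde y\,\pi^*e(\xi)$. Now $e(\xi)$ lies in $H^{n-1}(X;\Z)=\Z/2$ and reduces to $\binom{n+1}{2}x_1^{n-1}$, so $\pi^*e(\xi)=c$. Finally, $e(\nu)$ evaluates to $2$ on a fiber, so $e(\nu)-2\tilde y$ comes from $X$. Applying $\sigma^*$ shows that it equals $c$.
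\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
The $x_i$ generate $H^*(\Fl_3;\F)$, so the Gysin sequence of $j$ is short exact:
\begin{equation}\label{collinear}
0\to H^{*-n+1}(S;\F)\xrightarrow{j_!}H_3\to H^*(\Fl_3;\F)\to0.
\end{equation}
Put $\omega=j_!(y)$. Then \eqref{collinear} and Lemma~\ref{sphere} show that the listed classes form a basis of $H_3$. The projection formula gives $x_1\omega=x_2\omega=x_3\omega$ and $x_1^N\omega=0$. The top degree of $H_3$ is $3n-2$, which forces $\omega^2=0$. The formula $\Sq j_!(a)=j_!(\Sq a+w_1(\nu)a)$ gives the value of $\Sq\omega$.

It remains to see that the listed classes span the presented ring. The monomials span $Q_3/(\kappa)$, which is a quotient of $P_3/J$. The classes $x_1^a\kappa$ with $a<N$ span $\kappa Q_3$, by Lemma~\ref{identities}. The classes $x_1^a\omega$ with $a<N$ clearly span the multiples of $\omega$.
\end{proof}

For the integral ring we need the homology of $\Sq$. For a space $Y$ and $\lambda\in H^1(Y;\F)$, let $E(Y,\lambda)$ be the homology of $\Sq+\lambda$ on $H^*(Y;\F)$. Write $E(Y)=E(Y,0)$.

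\begin{lem}\label{bundle}
Let $Y'\to Y$ be the projective bundle of a vector bundle $\eta$ of rank $m$, with tautological class $\theta$.
\begin{enumerate}
\item If $m$ is odd, then $E(Y)\to E(Y')$ is an isomorphism, and $E(Y',\lambda+\theta)$ is $E(Y,\lambda+w_1\eta)$ shifted up by $m-1$.
\item If $m$ is even, then $E(Y')$ is degreewise no larger than the sum of $E(Y)$ and $E(Y,w_1\eta)$, the latter shifted up by $m-1$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $H^*(Y')=\bigoplus_{b<m}H^*(Y)\theta^b$, with $\theta^m=w_1(\eta)\theta^{m-1}+\cdots$. For $\Sq$, the summands with $b=2i-1$ and $b=2i$ form an acyclic subcomplex whenever $0<2i<m$. For $\Sq+\lambda+\theta$, so do those with $b=2i$ and $b=2i+1$ whenever $2i+1<m$. Dividing by these subcomplexes gives the assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threeZ}]
The bundles $\Fl_2\to X$ and $\Fl_3\to\Fl_2$ come from vector bundles of ranks $n$ and $n-1$, with first Stiefel--Whitney classes $x_1$ and $x_1+x_2$. Also $C_2\simeq\Fl_2$.

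Suppose $n$ is even. Then $E(X)$ is spanned by $1$, and $E(X,x_1)$ by $x_1^n$. By Lemma~\ref{bundle}, $E(\Fl_3)\cong E(\Fl_2)$ is spanned by $1$ and $x_1^nx_2^{n-1}$. The left term of \eqref{collinear} has differential $\Sq+t$, and it is acyclic by Lemma~\ref{sphere}. So $E(C_3)$ has dimension at most $2$, which is the rank of $H^*(C_3;\Z)$. Thus all torsion has order $2$ and equals $B$. A generator of the free part in degree $2n-1$ reduces to $x_1^nx_2^{n-1}$ modulo $\Sq H_3$. Adding an element of $B$ to it gives $w$, and $w^2=0$ for degree reasons.

Suppose $n$ is odd. By Lemma~\ref{bundle}, $E(\Fl_2)$ has one class in each of the degrees $0$ and $n$, and $E(\Fl_2,x_1+x_2)$ has one in each of the degrees $n-1$ and $2n-1$. So $\dim E(\Fl_3)\le4$. The homology of the left term of \eqref{collinear} has basis
\begin{equation}\label{fourclasses}
\kappa,\quad x_1^n\kappa,\quad\omega,\quad x_1^n\omega.
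\end{equation}
Hence $\dim E(C_3)\le8$, and equality forces the classes \eqref{fourclasses} to be independent in $E(C_3)$.

Define integral classes $\iota=\iota_1$, $z=j_!(1)$ and $u=j_!(\tilde y)$. The classes $u$ and $\iota u$ are torsion, since the rational cohomology vanishes in their degrees $2n-2$ and $3n-2$. By Theorem~\ref{three}, their reductions $\omega$ and $x_1^n\omega$ are not in $\Sq H_3$. So neither class is killed by $2$. As $H^*(C_3;\Z)$ has rank $4$, we conclude that $\dim E(C_3)=8$. Thus there are exactly two finite cyclic summands of order greater than $2$, one in each of these degrees.

To find their orders, use the integral Gysin sequence
\[
H^d(C_2\times X;\Z)\to H^d(C_3;\Z)\to H^{d+1-n}(C_2;\Z)^2 .
\]
By the calculation of $E(\Fl_2)$, the integral cohomology of $C_2$ is the sum of copies of $\Z$ in degrees $0$ and $n$ and a group killed by $2$. So for $d=2n-2$ and $d=3n-2$, both outer groups are killed by $2$. Hence $u$ and $\iota u$ have order $4$, and together with $B$ they generate the torsion.

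Next, $j^*z=e(\nu)$. Modulo torsion, $\iota$, $z$ and $\iota z$ therefore restrict on $S$ to $\pi^*\iota$, $2\tilde y$ and $2\tilde y\,\pi^*\iota$. Thus $\iota$ generates $H^n(C_3;\Z)$ modulo torsion, while $z$ and $\iota z$ generate subgroups of index at most $2$ in their degrees, modulo torsion. The torsion in those two degrees lies in $B$. So index $2$ would put $\kappa$ or $x_1^n\kappa$ in $\Sq H_3$, contrary to the independence of \eqref{fourclasses}.

The self-intersection formula and Lemma~\ref{sphere} give
\[
z^2=j_!(2\tilde y+c),\qquad zu=j_!(2\tilde y^2+c\tilde y)=j_!(c\tilde y),
\]
which are the stated relations. We have $\iota^2=0$ because this holds on $X$, and $u^2=0$ for degree reasons. If $a\in H_3^{2n-3}$ and $\Sq a=0$, then $\beta(a)$ lies in $2H^{2n-2}(C_3;\Z)=\{0,2u\}$. The assertions about $\ker\beta$ and about products with $B$ are the general properties of $\beta$.
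\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{range}(2)]
Let $n$ be odd. The classes $h_{n-1}(x_1,x_i,x_j)$ are reductions of pullbacks of $z$. In $P_k$ we have
\[
\Sq h_{n-1}(x_1,x_i,x_j)=\Delta_{1i}+\Delta_{1j}+\Delta_{ij}.
\]
Indeed, Newton's identity gives $\Sq h_{n-1}=nh_n+e_1h_{n-1}$, and one adds the three versions of the first identity in \eqref{recur}. The right-hand sides are linearly independent for $1<i<j$. So the $\binom{k-1}{2}$ classes $h_{n-1}(x_1,x_i,x_j)$ are independent modulo $\Sq P_k$. They therefore form a basis of $(H^{n-1}(C_k;\Z)/\text{torsion})\otimes\F$. Every such basis lifts to an integral basis, and we can adjust the lifts by torsion classes so that they have exactly these reductions.
\end{proof}

\section{The cohomology of $\Conf(\RP^n,4)$}\label{secfour}

\begin{proof}[Proof of Theorem~\ref{four}]
Let $W_0=(x_i^m)_{0\le m\le2,\ 1\le i\le3}$, a matrix of determinant $V$. For a graded $P_3$-module $Y$, let $\mathcal K(Y)$ be the kernel of $W_0$ on $Y^3$. The equations $F_0=F_1=F_2=0$ imply that all the $F_m$ vanish, so $\ker W=\mathcal K(H_3)$. By \eqref{gysin}, it suffices to show that $\mathcal K(H_3)$ has Hilbert series $K$.

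As a $P_3$-module, $H_3=Q_3\oplus\omega Q_3$, and $Q_3/\kappa Q_3=P_3/J$. The three variables act in the same way on $\kappa Q_3$, and also on $\omega Q_3$. So $\mathcal K(Y)\cong Y^2$ for these two modules. This accounts for the second summand of $K$.

The ideal $J$ is generated by $h_{n-1}$, $h_N$ and $g$. These form a regular sequence, since $P_3/J$ is finite dimensional. Put $P'=P_3/(h_{n-1},h_N)$, a ring with Hilbert series $[n-1][N]/(1-s)$. As $g=Vq$ is not a zero divisor in $P'$, the matrix $W_0$ is injective on $(P')^3$. Thus $W_0f=gv$ holds in $(P')^3$ if and only if $f=q\,\adj(W_0)v$. Such an $f$ is a multiple of $g$ if and only if $v$ lies in the image of $W_0$. Hence $\mathcal K(P_3/J)$ is the cokernel of $W_0$ on $(P')^3$, shifted up by $r$. Its Hilbert series is
\[
s^r(1+s^{-1}+s^{-2}-3)\frac{[n-1][N]}{1-s}=s^{r-2}(1+2s)[n-1][N],
\]
which is the first summand of $K$.

Finally, $g=0$ in $Q_3$ by Lemma~\ref{identities}. So every element $q\,\adj(W_0)v$ lifts to $\mathcal K(Q_3)$, and the sequence
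\[
0\to\mathcal K(\kappa Q_3)\to\mathcal K(Q_3)\to\mathcal K(P_3/J)\to0
\]
is exact. This proves the formula.

Now let $n\ge6$ be even. By Poincar\'e duality in $X^4$, the space $Q_4^{4n-5}$ is dual to the space of classes of degree $5$ annihilated by every $\Delta_{ij}$. These are the classes that restrict to zero on every diagonal. Since $5\le n$, such a class is a polynomial divisible by all six forms $x_i+x_j$, so it is zero. Hence $Q_4^{4n-5}=0$, and $a=x_1^nx_2^{n-1}x_3^{n-2}x_4^{n-3}$ satisfies $\Sq a=0$.

The class $a$ restricts to the top class of $\Fl_4$. This manifold is orientable, since its tower of projective bundles gives $w_1=n(x_1+\dots+x_4)=0$. So $a\notin\Sq H_4$, and $E(C_4)$ is nonzero in degree $4n-6$. There is no rational cohomology in that degree, so $H^*(C_4;\Z)$ has an element of order $4$.
\end{proof}

\section{Punctured real projective spaces and torsion of high order}\label{punctured}

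Consider the free abelian group on words in the letters $1,2,3,\dots$, with the shuffle product $\sh$. For a word $w$ of length $|w|$, let $\bar w$ be its reverse, and put $\chi(w)=(-1)^{|w|}\bar w$. Let $\mathcal A$ be the quotient of this commutative ring by the ideal generated by all $w-\chi(w)$. Let $A_k\subset\mathcal A$ be spanned by the words using each of $1,\dots,k$ exactly once. Thus $A_k$ has these $k!$ words as generators, with relations
\begin{equation}\label{relations}
(w-\chi(w))\sh v=0,
\end{equation}
where $w$ is nonempty and $w$ and $v$ together use each letter once.

Put $M=X-\star$. The next proposition is the instance of the description in \cite{LS} that we need. We include a proof to fix the signs.

\begin{prop}\label{presentation}
The group $H^d(\Conf(M,k);\Z^{\mathrm{or}})$ vanishes for $d>k(n-1)$, and it is isomorphic to $A_k$ for $d=k(n-1)$.
\end{prop}

\begin{proof}
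By Poincar\'e duality, the group is the Borel--Moore homology group $H^{BM}_{kn-d}(\Conf(M,k);\Z)$. Write $M=e^1\cup\dots\cup e^n$ as the union of the standard open cells. Parametrize $e^2$ by the interior of the square $[0,1]^2$, using
\[
\Phi(a,b)=[\cos\pi b:\sin\pi b\cos\pi a:\sin\pi b\sin\pi a:0:\dots:0].
\]
Then $\gamma(b)=\Phi(0,b)$ parametrizes $e^1$. We have $\Phi(1,b)=\gamma(1-b)$, and the sides $b=0$ and $b=1$ map to $\star$.

Partition $\Conf(M,k)$ according to the cell containing each point. Each part is a product of configuration spaces of Euclidean spaces, and we subdivide it into products of Fox--Neuwirth cells. A Fox--Neuwirth cell of $m\ge1$ points in $\R^i$ has dimension at least $m+i-1$. For $i=2$, its dimension is $m$ plus the number of occupied vertical lines. So there are no cells of dimension less than $k$, and the next two dimensions are as follows.
\begin{itemize}
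\item The $k$-cells have all their points on $e^1$, and they are indexed by words. We orient them as open subsets of $(0,1)^k$.
\item The $(k+1)$-cells are indexed by the pairs $(w,v)$ in \eqref{relations}. The points of $w$ lie in that order on one segment $a=\text{constant}$ in $e^2$, and those of $v$ lie in that order on $e^1$.
\end{itemize}
The union of these cells is closed. Its complement has a finite filtration by closed subsets whose successive differences are cells of dimension at least $k+2$. So $H^{BM}_i$ vanishes for $i<k$, and $H_k^{BM}$ is the cokernel of the boundary map from $(k+1)$-cells to $k$-cells.

The only faces of the cell $(w,v)$ that meet $\Conf(M,k)$ are $a=0$ and $a=1$. The first contributes $w\sh v$. On the second, $|w|$ coordinates are reflected, so it contributes $(-1)^{|w|}\bar w\sh v$ with the opposite boundary orientation. This gives \eqref{relations}.
\end{proof}

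\begin{prop}\label{exponent}
The exponent of $A_k$ is $m_k=2^{1+\lfloor\log_2k\rfloor}$.
\end{prop}

\begin{proof}
The map $\chi$ is the antipode of the shuffle Hopf algebra \cite[Chapter~1]{Reu}. So for every nonempty word $w$,
\[
\sum_{w=w'w''}\chi(w')\sh w''=0,
\]
where the sum runs over all factorizations under concatenation. In $\mathcal A$ we can replace $\chi(w')$ by $w'$. Separating the two extreme terms gives
\[
2w=-\sum_{\substack{w=w'w''\\ w',\,w''\text{ nonempty}}}w'\sh w''.
\]
For $k=1$ the sum is empty. For $k\ge2$, each term has a factor of length at most $k/2$. By induction that factor, and hence the term, is killed by $m_{\lfloor k/2\rfloor}=m_k/2$. So $m_kA_k=0$.

For the lower bound, suppose first that $k$ is a power of $2$. Send every word to $1\in\Z/2k$. The left side of \eqref{relations} goes to $0$ if $|w|$ is even, and to $2\binom{k}{|w|}$ if $|w|$ is odd. In the second case $k$ divides $\binom{k}{|w|}$, because $|w|\binom{k}{|w|}=k\binom{k-1}{|w|-1}$. So $A_k$ maps onto $\Z/2k=\Z/m_k$.

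It now suffices to construct a surjection $\psi\colon A_{k+1}\to A_k$ for every $k$. If a word contains the consecutive letters $k,k+1$, replace this pair by $k$. If it contains the consecutive letters $k+1,k$, do the same and change the sign. Send all other words to zero.

If both letters lie in $w$, then $\psi(w\sh v)=\psi(w)\sh v$ and $\psi\chi(w)=\chi\psi(w)$. If both lie in $v$, then $\psi(w\sh v)=w\sh\psi(v)$. If they lie in different factors, then $\psi(w\sh v)=0$, since the shuffles in which they are adjacent cancel in pairs. So $\psi$ preserves the relations \eqref{relations}, and it is clearly onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{top}]
The first assertion follows from Propositions~\ref{presentation} and~\ref{exponent}.

For odd $n$, consider the bundle
\[
\Conf(M,k-1)\to C_k\to X.
\]
Identify $\R^{n+1}$ with a complex vector space. Multiplication by $\exp(\pi\sqrt{-1}\,\theta)$, for $0\le\theta\le1$, is a loop of diffeomorphisms of $X$ based at the identity. It carries $\star$ around a generator of $\pi_1(X)$. Hence the monodromy on the cohomology of the fiber is trivial. By the Serre spectral sequence, $H^*(C_k;\Z)$ vanishes above degree $n+(k-1)(n-1)=kn-k+1$, and in that degree it is
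\[
H^n(X;A_{k-1})\cong A_{k-1}.
\]
Proposition~\ref{exponent} completes the proof.
\end{proof}

\end{document}
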